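\documentclass[onecolumn,amsmath,amssymb,aip,pof]{revtex4-2}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Existence and linear stability of fourth-order modons in a rotating
self-gravitating fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dipole vortices (modons) of the fourth-order equation for a rotating
self-gravitating fluid. An infinite family of explicit modons is constructed
for every rotation rate and every velocity that does not resonate with linear
waves. When twice the rotation frequency exceeds the Jeans frequency, we obtain
an exact stability criterion for the first member of the family. Outside a
discrete set of radii, this modon either has an exponentially growing tilt mode,
or is linearly stable, up to a shift along its path, against all perturbations
of finite energy and enstrophy. Small modons are unstable. At large radii,
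stable and unstable intervals alternate indefinitely. The same argument gives a
positive eigenvalue for every westward ground-state Larichev--Reznik modon.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jeans \cite{Jeans}, self-gravity has been known to amplify
long-wave disturbances of a fluid at rest. Rotation opposes this tendency and
allows vortices to form. Slow motions of a rotating gravitating gas were
described in \cite{Dolotin} by an equation of the Charney--Hasegawa--Mima type,
whose best known solution is the Larichev--Reznik dipole \cite{LR}. Such
travelling dipoles are called modons, following Stern \cite{Stern}.

Starting from the three-dimensional model of \cite{Lashkin2023}, Lashkin and
Cheremnykh \cite{LC} derived a two-dimensional equation with a biharmonic
operator and constructed a modon with four continuous derivatives. Their
construction assumes fast rotation and covers only part of the nonresonant
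velocities. It depends on a transcendental equation whose solvability was not
proved, and stability was left open. Matching problems of higher order also
arise for layered fluids \cite{Flierl,Koval}, and modons of several models have
been computed from eigenvalue problems in a Zernike basis
\cite{JohnsonCrowe,CroweJohnson,Crowe}.

The stability of modons on an inhomogeneous background is a long-standing
problem. Nycander \cite{Nycander} found five published stability proofs to be
incorrect and showed that westward dipoles suffer a tilt instability. The
quadratic invariant of the linearized equation is indefinite for the
Larichev--Reznik modon \cite{Swaters}, and growing modes of eastward dipoles have
been found numerically \cite{Davies}. The rigorous theory is most advanced for
the Lamb--Chaplygin dipole of the Euler equation. That dipole is orbitally
stable under odd perturbations \cite{AbeChoi,ACJQ} and spectrally stable without
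symmetry assumptions \cite{LSZ}. General linear perturbations of it can grow
quadratically in time, because the dipole can turn \cite{NV}. We know of no modon
on an inhomogeneous background that has been proved linearly stable against
perturbations of arbitrary symmetry.

In the present paper we show that the fourth-order equation has such modons. We
first prove existence at all nonresonant velocities, including modons with
oscillating tails and modons in a slowly rotating fluid (Theorem~\ref{t1}). We
then reduce stability to a comparison of the first roots of two explicit Bessel
determinants (Theorem~\ref{t2}). Finally, we show that both outcomes occur on
infinitely many intervals of the radius (Theorem~\ref{t3}).

Two ideas come from earlier work. The use of constrained quadratic forms and of
a reflection to detect unstable modes follows Lin and Zeng \cite{LZ1,LZ2},
although the argument given here is self-contained. The alternation of the
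leading angular harmonic with the radius has a counterpart in the buckling
problem for a disc \cite{DNT}.

Section II introduces the model and the admissible velocities. The modons are
constructed in Sec.~III, and their stability is determined in Sec.~IV. Section V
gives the conclusions. Two technical derivations are placed in the Appendixes.

\section{Model equations}

In the dimensionless variables of \cite{LC}, with the Jeans length as the unit
of length, the gravitational potential $\psi$ obeys
\begin{equation}
\label{model}
\partial_t\Gamma+\{\Pi,\Gamma\}=0,\qquad \Gamma=q-v_*x,\qquad
q=\Delta^2\psi-\alpha\Delta\psi,\qquad \Pi=\psi+\Delta\psi .
\end{equation}
Here $\{f,g\}=f_xg_y-f_yg_x$, and $v_*>0$ measures the density gradient.
Further, $\alpha=\varrho^2-1$ with $\varrho=2\Omega_0/\omega_0>0$, where
$\Omega_0$ is the rotation frequency and $\omega_0$ is the Jeans frequency.

We write $s=|\mathbf k|^2$ for the Fourier symbol of $-\Delta$, and identify
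functions of $s$ with the corresponding operators. Then
\begin{equation}
\Pi=-\mathcal Kq,\qquad \mathcal K=\frac{s-1}{s(s+\alpha)},
\end{equation}
and linear waves have phase velocity $-v_*\mathcal K(s)$ along $y$. A structure
moving with velocity $u\ne0$ resonates with a wave when the polynomial
\begin{equation}
P(s)=s^2+(\alpha-w)s+w,\qquad w=-v_*/u,
\end{equation}
has a root $s\ge0$. Since $P(1)=\varrho^2>0$, there is no resonance exactly when
$P>0$ on $[0,\infty)$, that is, when
\begin{equation}
\label{gap}
u<0,\qquad |\sqrt w-1|<\varrho .
\end{equation}
We assume Eq.~(\ref{gap}) throughout. Then $P=(s+\lambda_1^2)(s+\lambda_2^2)$
with $\mathrm{Re}\,\lambda_j>0$ and
\begin{equation}
\lambda_1\lambda_2=\sqrt w,\qquad
\lambda_1+\lambda_2=(\alpha-w+2\sqrt w)^{1/2}.
\end{equation}
The $\lambda_j$ are real and distinct only for $\sqrt w<\varrho-1$. This is the
range considered in \cite{LC}, and it is empty for $\varrho\le1$. In the rest of
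the range (\ref{gap}) they are equal or complex conjugate.

\section{Modon solution}

In the frame moving with velocity $u$, the stream function is $\Psi=\Pi-ux$, and
stationary solutions satisfy $\{\Psi,\Gamma\}=0$. Let $D$ be the disc $r<a$. By
a modon we mean a function $\psi\in H^4(\mathbb R^2)$, with angular dependence
$\cos\theta$, for which $\Psi=0$ at $r=a$ and
\begin{equation}
\label{GPsi}
\Gamma=-g\Psi,\qquad g=\kappa\quad(r<a),\qquad g=w\quad(r>a).
\end{equation}
The constant $\kappa\ne w$ is to be determined. We put $\nu=\kappa-w$.

\subsection{Reduction to an eigenvalue problem}

The function $\varphi=\Gamma+w\Psi=P\psi$ equals $-\nu\Psi$ in $D$ and vanishes
outside. Also $\Pi=-M\varphi$, where $M=(s-1)/P(s)$. Extend functions in
$L^2(D)$ by zero and define
\begin{equation}
Tf=(Mf)|_D .
\end{equation}
This operator is compact and self-adjoint. A modon gives a solution of
\begin{equation}
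\label{integral}
(1-\nu T)\varphi=\nu ux\quad\text{in }D,\qquad
\varphi=\Phi(r)\cos\theta\in H^1_0(D).
\end{equation}
Conversely, a solution of Eq.~(\ref{integral}) gives the modon
$\psi=P^{-1}\varphi$. In that case $M\varphi\in H^3\subset C^1$, so $\varphi$ is
Lipschitz in the plane. Hence $\psi\in W^{5,p}$ for all $2\le p<\infty$, and
$\psi\in C^4$.

Let $T_m$, $m\ge0$, be the restriction of $T$ to functions $f(r)e^{im\theta}$.
The same radial operator acts on $f(r)\cos m\theta$ and $f(r)\sin m\theta$.
Denote the positive eigenvalues of $T_m$, in decreasing order, by $\tau_{m,n}$,
and put $\tau_m=\tau_{m,1}$. We need two properties.

(P1) \emph{$T_{m+2}$ is unitarily equivalent to the compression of $T_m$ to the
orthogonal complement of $r^me^{im\theta}$. In particular,
$\tau_{m+2}\le\tau_m$.}

(P2) \emph{If an eigenfunction of $T_m$ is orthogonal to $r^me^{im\theta}$, its
eigenvalue is also an eigenvalue of $T_{m+1}$.}

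To prove them, put $\partial_\pm=\partial_x\pm i\partial_y$, and let $p$ range
over the functions in $H^1_0(D)$ with angular number $m+1$. The Fourier
transforms of $\partial_+p$ and $\partial_-p$ have equal moduli. The
correspondence $\partial_-p\mapsto\partial_+p$ therefore preserves the $L^2$
norm and the quadratic form of $T$.

Both ranges are closed, by the Poincar\'e inequality. A function of angular
number $m+2$ orthogonal to all $\partial_+p$ is annihilated by $\partial_-$. It
is thus a multiple of $(x-iy)^{-m-2}$, and being square integrable it is zero.
Likewise, a function of angular number $m$ is orthogonal to all $\partial_-p$
exactly when it is a multiple of $(x+iy)^m$. This proves (P1).

In (P2) the eigenfunction has the form $\partial_-p$. By (P1), $\partial_+p$ is
an eigenfunction with the same eigenvalue $t$. Then $(M-t)p$ has zero gradient
in $D$. Its angular number is nonzero, so it vanishes in $D$, which proves (P2).

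Now differentiate Eq.~(\ref{integral}) in $y$. We find that
\begin{equation}
\label{chi}
\partial_y\varphi=\chi(r)\sin2\theta,\qquad \chi=\tfrac12(\Phi'-\Phi/r),
\end{equation}
is an eigenfunction of $T$ with eigenvalue $1/\nu$. Conversely, since
$\partial_+$ is onto, every such eigenfunction equals $\partial_y\varphi$ for
some $\varphi=\Phi\cos\theta\in H^1_0(D)$. The function $(1-\nu T)\varphi$ is
then independent of $y$ and has angular dependence $\cos\theta$, so it is a
multiple of $x$. If $1/\nu$ is not an eigenvalue of $T_1$, this multiple is
nonzero, and rescaling gives the unique solution of Eq.~(\ref{integral}).

Thus, \emph{when $1/\nu$ is not an eigenvalue of $T_1$, a modon exists if and
only if $1/\nu$ is an eigenvalue of $T_2$, and it is then unique.}

\subsection{Transcendental equation}

The maximum of $M(s)$ is $[(1+\varrho)^2-w]^{-1}$, attained only at
$s=1+\varrho$. A positive eigenvalue $1/\nu$ therefore has
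$\kappa=w+\nu>(1+\varrho)^2$. For such $\kappa$ the polynomial
\begin{equation}
P(s)-\nu(s-1)=s^2+(\alpha-\kappa)s+\kappa
\end{equation}
has two distinct positive roots,
\begin{equation}
\label{mu}
\mu_{1,2}^2=\tfrac12\left[\kappa-\alpha\pm\sqrt{(\kappa-\alpha)^2-4\kappa}\right].
\end{equation}
Applying $P$ to the equation $f=\nu Tf$ inside $D$ shows that an eigenfunction
of $T_m$ has the form $f=\sum_{i=1}^2A_iJ_m(\mu_ir)e^{im\theta}$.

For $\mathrm{Re}\,\lambda>0$, matching to $K_m(\lambda r)$ at $r=a$ gives,
inside $D$,
\begin{gather}
(s+\lambda^2)^{-1}\left[1_DJ_m(\mu r)e^{im\theta}\right]
=\frac{J_m(\mu r)-aW_m(\mu,\lambda)I_m(\lambda r)}{\mu^2+\lambda^2}\,e^{im\theta},\\
W_m(\mu,\lambda)=\mu J_m'(\mu a)K_m(\lambda a)-\lambda J_m(\mu a)K_m'(\lambda a).
\end{gather}
Expand $M$ in partial fractions. No pole cancels, because $P(1)\ne0$. The $J_m$
terms in $\nu Tf$ reproduce $f$, since $\nu M(\mu_i^2)=1$. Hence $f$ is an
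eigenfunction exactly when the $I_m$ terms vanish:
\begin{equation}
\label{match}
\sum_{i=1}^2\frac{A_iW_m(\mu_i,\lambda_j)}{\mu_i^2+\lambda_j^2}=0,\qquad j=1,2.
\end{equation}
If $\lambda_1=\lambda_2$, the second equation is replaced by the
$\lambda$-derivative of the first, and the formulas below are understood as
limits. The positive eigenvalues of $T_m$ are thus the numbers $1/(\kappa-w)$,
where $\kappa>(1+\varrho)^2$ is a root of the real equation
\begin{equation}
\label{det}
\mathcal D_m(\kappa)\equiv\frac1{\lambda_2-\lambda_1}
\det\left[\frac{W_m(\mu_i,\lambda_j)}{\mu_i^2+\lambda_j^2}\right]_{i,j=1,2}=0 .
\end{equation}

These eigenvalues are simple. Otherwise $f=J_m(\mu_1r)e^{im\theta}$ alone would
be an eigenfunction. Put $\xi=P^{-1}f\in H^4(\mathbb R^2)$. In $D$, the
difference $\xi-f/P(\mu_1^2)$ is annihilated by both $P$ and $s-1$, so it is
zero. Then $\zeta=(s-\mu_1^2)\xi\in H^2(\mathbb R^2)$ vanishes in $D$ and
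satisfies $P\zeta=0$ outside. Integration by parts gives
$\int P|\hat\zeta|^2d^2k=0$. Hence $\zeta=0$ and $\xi=0$, a contradiction.

To show that roots exist, rescale $D$ to the unit disc. The symbol of $a^{-2}T$
becomes $a^{-2}M(s/a^2)$. It is bounded in modulus by $C/s$ and tends to $1/s$
as $a\to0$. For $m\ge1$ the functions have zero mean, so
$|\hat f(\mathbf k)|\le C|\mathbf k|\,\|f\|_{L^2}$. By dominated convergence,
$a^{-2}T_m$ tends in norm to the operator with symbol $1/s$.

The eigenfunctions of the limit are $J_m(\mu r)e^{im\theta}$. Matching them to
$r^{-m}$ gives $J_{m-1}(\mu)=0$. Therefore
\begin{equation}
\label{small}
\tau_{m,n}/a^2\to j_{m-1,n}^{-2}\qquad(a\to0,\ m\ge1),
\end{equation}
where $j_{l,n}$ is the $n$th positive zero of $J_l$. By the min--max principle,
$\tau_{m,n}$ does not decrease with $a$. So for every $a$ and $m\ge1$,
Eq.~(\ref{det}) has infinitely many roots.

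Define the set of exceptional radii
\begin{equation}
\mathcal E_n=\{a>0:\ \tau_{2,n}\text{ is an eigenvalue of }T_1\text{ or of }T_3\}.
\end{equation}
The rescaled operator is analytic in $a>0$, since $M$ is bounded and analytic in
a sector about the positive axis. Its simple eigenvalues are then analytic too
\cite{Kato}. The number $j_{1,n}$ is not a zero of $J_0$ or $J_2$. Hence
$\mathcal E_n$ contains no small $a$, and none of the differences
$\tau_{1,l}-\tau_{2,n}$, $\tau_{3,l}-\tau_{2,n}$ vanishes identically. Near any
given $a$ only finitely many of them can vanish. It follows that $\mathcal E_n$
has finitely many points in each bounded interval.

\subsection{Explicit form}

Let $\kappa=w+1/\tau_{2,n}$ and $a\notin\mathcal E_n$. Integrating
Eq.~(\ref{chi}) gives
\begin{equation}
\label{Phi}
\Phi=\sum_{i=1}^2C_i\left[J_1(\mu_ir)-\frac raJ_1(\mu_ia)\right],\qquad
\sum_{i=1}^2C_iJ_1(\mu_ia)=\frac{a\nu v_*}{\kappa},
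\end{equation}
where $A_i=\mu_iC_i$ solve Eq.~(\ref{match}) with $m=2$. The normalization
follows by applying $P$ to Eq.~(\ref{integral}).

Inside $D$, the equations $P\psi=\varphi$ and $(1-s)\psi=ux-\varphi/\nu$
determine $\psi$. Outside, we use the Green function of $P$. The result is
\begin{equation}
\label{psi}
\psi=\cos\theta\begin{cases}
\displaystyle\sum_{i=1}^2\frac{C_iJ_1(\mu_ir)}{P(\mu_i^2)}+\frac{\nu u}{\kappa}\,r,
& r\le a,\\[3mm]
\displaystyle\frac{B(\lambda_1)K_1(\lambda_1r)-B(\lambda_2)K_1(\lambda_2r)}
{\lambda_2^2-\lambda_1^2}, & r\ge a,
\end{cases}
\end{equation}
with $B(\lambda)=\int_0^aI_1(\lambda r)\Phi(r)\,r\,dr$. We have proved the
following.

\begin{theorem}
\label{t1}
Let $\varrho>0$, and let $u$ be any nonresonant velocity (\ref{gap}). For every
$a$, the equation $\mathcal D_2(\kappa)=0$ has infinitely many roots
$\kappa>(1+\varrho)^2$. For every $a$ outside the discrete set $\mathcal E_n$,
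the $n$th root gives exactly one modon, Eq.~(\ref{psi}). It has four continuous
derivatives and decays exponentially.
\end{theorem}

For complex $\lambda_j$ the tail oscillates as it decays.

In the notation of \cite{LC}, $\kappa=-c_2$. The family (\ref{psi}) has the
interior form with two functions $J_1$, which was listed there but not pursued.
The branch $c_2>0$ studied in \cite{LC} corresponds to negative eigenvalues of
$T_2$ and is covered by the criterion of Sec.~III\,A. In comparing formulas, note
that the interior source term in \cite{LC} should read $(v_*-c_2u)x$, and that
the wave numbers in $J_1$ and $I_1$ should be interchanged.

\section{Stability of the modon}

From now on $\alpha>0$, that is, $2\Omega_0>\omega_0$. We consider the solution
with $n=1$ and call it the principal modon. Thus $\nu=1/\tau_2$, and we assume
$a\notin\mathcal E_1$.

\subsection{Integrals of motion}

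Let $\mathbf V=(-\Psi_y,\Psi_x)$ be the velocity in the moving frame. Its flow
preserves area and leaves $D$, and hence $g$, invariant. By Eq.~(\ref{GPsi}), a
small perturbation $h$ of $q$ satisfies
\begin{equation}
\label{lin}
\partial_th=\mathcal Ah,\qquad \mathcal A=\mathcal J\mathcal L,\qquad
\mathcal J=-g\mathbf V\cdot\nabla,\qquad \mathcal L=g^{-1}-\mathcal K .
\end{equation}
Write $\mathcal L=\mathcal L_0-\gamma1_D$, where
\begin{equation}
\gamma=\frac1w-\frac1\kappa>0,\qquad
\mathcal L_0=\frac{P(s)}{ws(s+\alpha)},\qquad
\mathcal L_0^{-1}=w+w^2M .
\end{equation}
Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. We work in the real
Hilbert space $X$ with norm $\|h\|^2=\langle h,\mathcal L_0h\rangle$. Since
$\mathcal L_0$ is comparable to $1+1/s$, we have $X=L^2\cap\dot H^{-1}$. These
are the perturbations of finite energy and enstrophy. Equivalently, the gradient
of the perturbed potential lies in $H^3$.

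Appendix A shows that Eq.~(\ref{lin}) generates a strongly continuous group on
$X$. It also shows that the group conserves
\begin{equation}
Q(h)=\|h\|^2-\gamma\int_Dh^2\,d^2r ,
\end{equation}
as well as $\langle h,f\rangle$ for every $f\in L^2$ that is constant along
streamlines. The form $Q$ is the analogue of the invariant studied in
\cite{Swaters}. We use two of the linear invariants, with
\begin{equation}
f_1=1_D,\qquad f_2=\varphi^2\,1_{\{r<r_1\}},
\end{equation}
where $r_1\le a$ is the first positive zero of $\Phi$. The circle $r=r_1$ is
invariant, because $\Psi$ vanishes on it.

The translation mode $\partial_yq=w^{-1}\mathcal L_0^{-1}\partial_y\varphi$
belongs to $X$. Differentiating Eq.~(\ref{GPsi}) gives
$\mathcal L\partial_yq=0$, so this mode is stationary. It is odd in $y$, and
therefore orthogonal to $f_1$ and $f_2$.

We now diagonalize $Q$. The compression of $\mathcal L_0^{-1}$ to $L^2(D)$ is
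$N=w(1+wT)$. It is positive and injective, and it differs from $w$ by a compact
operator, so it is invertible. Each $h\in X$ splits orthogonally as
$h=h_0+\mathcal L_0^{-1}N^{-1}h_D$, where $h_D=h|_D$ and $h_0$ vanishes in $D$.
Therefore
\begin{equation}
\label{Q}
Q(h)=\|h_0\|^2+\langle h_D,(N^{-1}-\gamma)h_D\rangle,\qquad
N^{-1}-\gamma=\frac1\kappa\,\frac{1-\nu T}{1+wT}.
\end{equation}
The negative directions of $Q$ thus correspond to the eigenvalues of $T$ that
exceed $\tau_2$. The key property is the following.

(P3) \emph{Let $\langle h,f_1\rangle=\langle h,f_2\rangle=0$. Suppose that
either $\tau_1<\tau_2$, or $h$ contains only even angular harmonics. Then
$Q(h)\ge0$, with equality only for multiples of $\partial_yq$.}

We examine the angular harmonics of $h_D$ in Eq.~(\ref{Q}) one at a time.
\begin{itemize}
\item \emph{Odd $m$.} If these occur, then $\tau_m\le\tau_1<\tau_2$ by (P1).
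Their contribution is positive.

\item \emph{Even $m\ge4$.} Here $\tau_m\le\tau_4\le\tau_2$. If $\tau_4=\tau_2$,
then by (P1) the leading eigenfunction of $T_2$ is orthogonal to
$r^2e^{2i\theta}$. By (P2), $\tau_2$ is then an eigenvalue of $T_3$, which
$a\notin\mathcal E_1$ excludes. So this contribution is positive too.

\item \emph{$m=0$.} The radial part $e$ of $h_D$ has zero mean. By (P1),
$\langle e,Ne\rangle\le w(1+w\tau_2)\langle e,e\rangle
=\gamma^{-1}\langle e,e\rangle$. The Schwarz inequality
$\langle e,e\rangle^2\le\langle e,Ne\rangle\langle e,N^{-1}e\rangle$ then gives
$\langle e,N^{-1}e\rangle\ge\gamma\langle e,e\rangle$. Equality with $e\ne0$
requires $Te=\tau_2e$. By (P2), $\tau_2$ would then be an eigenvalue of $T_1$,
which is also excluded.

\item \emph{$m=2$.} The contribution is nonnegative. Since $\tau_2$ is simple,
it vanishes only on $\chi(r)(b_1\cos2\theta+b_2\sin2\theta)$.
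\end{itemize}
So $Q(h)\ge0$, and equality forces $h_0=0$ and
$h_D=\chi(b_1\cos2\theta+b_2\sin2\theta)$. For such $h$,
\begin{equation}
\langle h,f_2\rangle=\frac{\pi b_1}4\int_0^{r_1}(r\Phi'-\Phi)\Phi^2\,dr
=-\frac{\pi b_1}3\int_0^{r_1}\Phi^3\,dr .
\end{equation}
The last integral is nonzero, because $\Phi$ has one sign on $(0,r_1)$. Hence
$b_1=0$ and $h$ is a multiple of $\partial_yq$. This proves (P3).

\subsection{Stability criterion}

\emph{The case $\tau_1<\tau_2$.} Write $h=b\,\partial_yq+h_\perp$, with
$h_\perp$ orthogonal to $\partial_yq$ in $X$. By Eq.~(\ref{Q}), $Q$ is the sum of
a coercive form and a compact one. It is therefore coercive on any closed
subspace on which it is positive definite. We apply this to the subspace in (P3)
orthogonal to $\partial_yq$. Splitting off the finite-dimensional part of
$h_\perp$ that violates the two constraints gives
\begin{equation}
\|h_\perp\|^2\le C\,Q(h)+C'\left(\langle h,f_1\rangle^2+\langle h,f_2\rangle^2\right).
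\end{equation}
The right-hand side is conserved, so $\|h_\perp(t)\|\le C\|h(0)\|$ for all $t$.
Since $\partial_yq$ is stationary, the change in $b$ over a time interval of
length at most one is bounded by $C\|h_\perp\|$. Hence $b$ grows at most
linearly.

\emph{The case $\tau_1>\tau_2$.} The subspace $X^+$ of functions even in $x$ is
invariant under Eq.~(\ref{lin}), and we restrict attention to it. Let $R$ be the
reflection $y\to-y$. It commutes with $\mathcal L$ and anticommutes with
$\mathcal J$. In the rest of this argument, ``even'' and ``odd'' refer to $R$.
The even functions in $X^+$ contain only $\cos m\theta$ with even $m$. The odd
ones contain only $\sin m\theta$ with odd $m$.

Let $z_j$ be an orthogonal basis of the real eigenfunctions of $T$ that are even
in $x$ and have eigenvalues $\ge\tau_2$. Choose each $z_j$ even or odd, with
$\langle z_j,z_j\rangle=\gamma$. Their number $\ell$ is finite; let $\ell_e$ of
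them be even. By Eq.~(\ref{Q}), the form
\begin{equation}
Q_1(h)=Q(h)+\sum_j\langle h,z_j\rangle^2\equiv\langle h,\mathcal L_1h\rangle
\end{equation}
is coercive on $X^+$, and we take it as the inner product. Define
$Z:\mathbb R^\ell\to X^+$ through its adjoint, $(Z^*h)_j=\langle h,z_j\rangle$.
Appendix A shows that $\mathcal S=\mathcal J\mathcal L_1$ is skew-adjoint and
that
\begin{equation}
\label{AS}
\mathcal A=\mathcal S(1-ZZ^*),\qquad Q(h)=Q_1(h)-|Z^*h|^2 .
\end{equation}

For $\sigma>0$, consider the $\ell\times\ell$ matrix
\begin{equation}
G(\sigma)=1-Z^*Z+\sigma Z^*(\sigma-\mathcal S)^{-1}Z .
\end{equation}
Suppose that $G(\sigma)\xi=0$ with $\xi\neq0$, and put
$h=Z\xi-\sigma(\sigma-\mathcal S)^{-1}Z\xi$. Then $Z^*h=\xi$, so $h\ne0$, and
\begin{equation}
\mathcal Ah=-\sigma\mathcal S(\sigma-\mathcal S)^{-1}Z\xi=\sigma h .
\end{equation}
It is therefore enough to show that $G(\sigma)$ is singular for some $\sigma>0$.

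Let $R$ act on $\mathbb R^\ell$ by the parities of the $z_j$. Because
$R\mathcal S=-\mathcal SR$, the matrix $RG(\sigma)$ is symmetric. By the spectral
theorem, $\sigma(\sigma-\mathcal S)^{-1}$ tends strongly to $1$ as
$\sigma\to\infty$. As $\sigma\to0$, it tends strongly to the projection
$\mathcal P_0$ onto $\ker\mathcal S$. Thus $RG(\infty)=R$ is nonsingular and has
$\ell_e$ positive eigenvalues, while
\begin{equation}
G(0)=1-Z^*(1-\mathcal P_0)Z
\end{equation}
splits into an even block and an odd block.

The even block is positive definite. Indeed, the range of $1-\mathcal P_0$ is
the closure of the range of $\mathcal S$, on which
$\langle h,f_1\rangle=\langle h,f_2\rangle=0$. By (P3), $Q$ is positive definite
on the even part of this range. By Eq.~(\ref{AS}), the finite-rank operator
$(1-\mathcal P_0)Z$ then has norm less than one on even vectors.

For the odd block we first show that $\ker\mathcal S$ contains no nonzero odd
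function. If $h$ is odd and $\mathcal Sh=0$, then $F=\mathcal L_1h$ is odd and
locally square integrable, and it is constant along almost every streamline.

The radial factor of $\Psi$ is analytic on each side of $r=a$. So almost every
point lies on a noncritical level $\Psi=\mathrm{const}\ne0$, whose components
are single streamlines. At the point of such a streamline nearest to the origin
we have $\partial_\theta\Psi=0$, and hence $y=0$. Since $\Psi$ is even, $R$ maps
the streamline onto itself. Thus $F$ is also even, so $F=0$ and $h=0$.

The odd block is therefore $1-Z^*Z$. Since $\tau_1>\tau_2$, the leading
eigenfunction of $T_1$ with angular dependence $\sin\theta$ gives an odd $h$
with $Q(h)<0$. By Eq.~(\ref{AS}), the odd block has a negative eigenvalue.

Consequently $RG(0)$ has at least $\ell_e+1$ positive eigenvalues, whereas
$RG(\infty)$ has $\ell_e$. By continuity, an eigenvalue crosses zero at some
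$0<\sigma<\infty$.

Both cases can be stated in terms of Eq.~(\ref{det}). Let
$\kappa_m=w+1/\tau_m$ be the smallest root of $\mathcal D_m$ above
$(1+\varrho)^2$. The principal modon has $\kappa=\kappa_2$, and
$\kappa_1\ne\kappa_2$ because $a\notin\mathcal E_1$.

\begin{theorem}
\label{t2}
Let $\alpha>0$, let $u$ satisfy Eq.~(\ref{gap}), and let $a\notin\mathcal E_1$.

(i) If $\kappa_2<\kappa_1$, the principal modon is linearly stable up to
translation. Every solution of Eq.~(\ref{lin}) in $X$ has the form
$h=b(t)\,\partial_yq+h_\perp(t)$, where for all $t$
\[
\|h_\perp(t)\|\le C\|h(0)\|,\qquad |b(t)|\le C(1+|t|)\|h(0)\| .
\]

(ii) If $\kappa_2>\kappa_1$, the principal modon is exponentially unstable. The
operator $\mathcal A$ has a real eigenvalue $\sigma>0$, with an eigenfunction in
$X$ that is even in $x$.
\end{theorem}

The term $b(t)\,\partial_yq$ is a displacement of the modon along its own path,
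such as a small change of speed produces. The growing mode in (ii) breaks the
antisymmetry of the dipole. It originates in the harmonic $\sin\theta$, which is
that of an infinitesimal rotation, and we therefore call it the tilt mode.

\subsection{Dependence on the radius}

For small $a$, Eq.~(\ref{small}) and the inequality $j_{0,1}<j_{1,1}$ give
$\kappa_1<\kappa_2$. For large $a$, both roots approach $(1+\varrho)^2$, and
their order is decided by an oscillating correction. Put
\begin{equation}
\label{eta}
k_*=\sqrt{1+\varrho},\qquad
\eta(\mu)=\arg\left[\sqrt w-\mu^2+i\mu(\lambda_1+\lambda_2)\right],\qquad
c(a)=\cos\left[2k_*a+2\eta(k_*)\right].
\end{equation}
We parametrize $\kappa$ by $d=\mu_1-\mu_2>0$. From Eq.~(\ref{mu}),
\begin{equation}
\label{kd}
\kappa=\left(1+\sqrt{\varrho^2+d^2}\right)^2,\qquad \mu_1+\mu_2=2k_*+O(d^2),
\end{equation}
so $\kappa$ increases with $d$. Let $\tilde a=a+\eta'(k_*)$. Appendix B shows
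that, for $m=1,2,3$ and large $a$, Eq.~(\ref{det}) has a root with
$0<\tilde ad\le3\pi/2$, and that every such root satisfies
\begin{equation}
\label{dm}
d=\frac{\pi}{\tilde a}-(-1)^m\frac{\pi c(a)}{2k_*a^2}+O(a^{-3}).
\end{equation}
Suppose that $a|c(a)|$ exceeds a sufficiently large constant. Then $\kappa_2$ is
not a root of $\mathcal D_1$ or $\mathcal D_3$, so $a\notin\mathcal E_1$.
Moreover, $\kappa_1-\kappa_2$ has the sign of $c(a)$. Combining this with
Theorem~\ref{t2} gives the following result.

\begin{theorem}
\label{t3}
For every $\alpha>0$ and every velocity satisfying Eq.~(\ref{gap}), there are
positive constants $a_0$, $a_1$, and $C_*$ such that the principal modon exists
and is

(i) exponentially unstable if $a<a_0$;

(ii) linearly stable, in the sense of Theorem~\ref{t2}(i), if $a>a_1$ and
$c(a)>C_*/a$;

(iii) exponentially unstable if $a>a_1$ and $c(a)<-C_*/a$.
\end{theorem}

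The stable intervals have asymptotic length $\pi/(2k_*)$ and make up
asymptotically one half of all radii. For example, if $\Omega_0=\omega_0$ and
$u=-v_*$, then $\lambda_1=\lambda_2=1$ and $c(a)=\cos(2\sqrt3\,a+4\pi/3)$. The
stable modons of Theorem~\ref{t3} have a ringed core, with radial wave numbers
close to $k_*$.

\subsection{Westward Larichev--Reznik modon}

The Charney--Hasegawa--Mima equation with deformation radius $L_d$ is
$\partial_t\Gamma+\{\Pi,\Gamma\}=0$ with $\Gamma=q-v_*x$ and
$q=\Delta\Pi-L_d^{-2}\Pi$. Thus $\mathcal K=(s+L_d^{-2})^{-1}$. In our
coordinates its westward modons have $u<-v_*L_d^2$, and
\begin{equation}
M=(s+p^2)^{-1},\qquad p^2=L_d^{-2}-w>0 .
\end{equation}
The relations $\Pi=-M\varphi$ and $\mathcal L_0^{-1}=w+w^2M$ still hold, and
$X=L^2$. The eigenfunctions of $T_m$ are single Bessel functions, so its
eigenvalues are simple. The ground-state modon has $\nu=1/\tau_2$. The arguments
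of Secs.~III\,A, IV\,A, and IV\,B then apply unchanged.

In this model $\tau_m$ is the maximum of
$\int_D|\xi|^2\big/\int_{\mathbb R^2}(|\nabla\xi|^2+p^2|\xi|^2)$ over functions
with angular number $m$. The centrifugal term $m^2/r^2$ gives
$\tau_1>\tau_2>\tau_3$, and (P1) gives $\tau_{1,2}\le\tau_3$. So no radius is
exceptional, and case (ii) of Theorem~\ref{t2} always holds.

Thus, \emph{the linearization about the ground-state westward Larichev--Reznik
modon has a positive eigenvalue for every radius and every $u<-v_*L_d^2$.} The
tilt instability of these modons is due to Nycander \cite{Nycander}. We are not
aware of an earlier proof that such an eigenvalue exists.

\section{Conclusion}

The fourth-order equation (\ref{model}) has an infinite family of explicit
modons at every nonresonant velocity and every rotation rate. For
$2\Omega_0>\omega_0$ and all radii outside a discrete set, the linear stability
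of the principal modon is decided by the order of the two numbers $\kappa_1$ and
$\kappa_2$.

In the second-order theory of westward modons the order is always unfavorable,
because $M$ is largest at zero wave number. Self-gravity moves the maximum of
$M$ to the finite wave number $k_*$. The order then reverses repeatedly as the
radius grows, and this produces modons that are linearly stable with no symmetry
imposed on the perturbation. The direction of motion alone therefore does not
determine whether a modon is tilt unstable.

The stability proved here is linear. Its nonlinear counterpart remains open,
because a finite perturbation can carry fluid across the separatrix, and the
form $Q$ does not control that exchange. We have also not treated the stability
of the higher modons, of the branch $c_2>0$, or of the case $\alpha\le0$.

\appendix

\section{The linearized evolution}

By Sec.~III\,A, the function $q=\varphi-w\Pi$ and the field
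$\mathbf v=(-\Pi_y,\Pi_x)$ are bounded and Lipschitz. In particular,
$\mathbf V\cdot\nabla$ generates an orthogonal group on $L^2$. This group
commutes with $g$, so $\mathcal J$ is skew-adjoint on $L^2$. For $h\in X$ we have
$\nabla\mathcal Kh\in L^2$; the function $\mathcal Kh$ itself is defined up to a
constant, which $\mathcal J$ annihilates.

Let $\Lambda$ be the Fourier projection onto $|\mathbf k|\le1$, and put
$\Lambda'=1-\Lambda$ and $\mathcal A_0=u\partial_y+v_*\partial_y\mathcal K$. Then
\begin{equation}
\mathcal A=\mathcal A_0\Lambda-\Lambda'(\mathbf V\cdot\nabla)\Lambda'
+\left[v_*\partial_y\mathcal K\Lambda'-\Lambda(\mathbf v\cdot\nabla)
-\Lambda'(\mathbf v\cdot\nabla)\Lambda-\{q,\mathcal K\,\cdot\,\}\right].
\end{equation}
The bracket is bounded on $X$. To see this, use
$\mathbf v\cdot\nabla h=\nabla\cdot(\mathbf vh)$, and note that
$\{q,\mathcal Kh\}$ lies in $L^2$ and is the divergence of an $L^2$ field.

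The first term is an imaginary Fourier multiplier, so it generates a group on
$\Lambda X$. The second is skew-adjoint on $\Lambda'L^2=\Lambda'X$, because the
other three blocks of $\mathbf V\cdot\nabla$ are bounded on $L^2$. Hence
$\mathcal A$ generates a strongly continuous group on $X$.

Its domain is given by the conditions $\mathbf V\cdot\nabla h\in L^2$ and
$\mathcal A_0\Lambda h\in X$. Together they are equivalent to
$\mathcal Ah\in X$ in the sense of distributions. For $h$ in this domain, the
projection of $h$ onto $|\mathbf k|\le\varepsilon$ tends to zero in the graph
norm as $\varepsilon\to0$. The elements of the domain whose Fourier transform
vanishes near the origin therefore form a core.

On this core, $\mathcal Lh$ belongs to the $L^2$ domain of $\mathcal J$.
Consequently $\langle\mathcal Ah,\mathcal Lh\rangle=0$, and
$\langle\mathcal Ah,f\rangle=0$ whenever $f\in L^2$ and $\mathcal Jf=0$. By
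density, $Q$ and $\langle h,f\rangle$ are conserved.

The functions $z_j$ are combinations of Bessel functions in $D$, and $\mathbf V$
is tangent to $\partial D$. So
$\mathcal Jz_j=-\kappa\nabla\cdot(\mathbf Vz_j)$ lies in $L^2$ and in
$\dot H^{-1}$. Hence
$\mathcal S=\mathcal A+\sum_j\langle\cdot,z_j\rangle\mathcal Jz_j$ is a bounded
perturbation of $\mathcal A$ and generates a group. The same computation on the
core shows that this group preserves $Q_1$, and that the range of $\mathcal S$
is orthogonal in $L^2$ to $f_1$ and $f_2$. In particular, $\mathcal S$ is
skew-adjoint with respect to $Q_1$.

Finally, $\mathcal L_1Z\xi=\sum_j\xi_jz_j$ up to a constant. So $Z\xi$ lies in
the domain of $\mathcal S$, with $\mathcal SZ\xi=\sum_j\xi_j\mathcal Jz_j$. This
gives Eq.~(\ref{AS}).

\section{Roots for large radius}

Fix $m$. For $z\to\infty$ with bounded imaginary part, Hankel's expansions
\cite{Watson} give
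\begin{gather}
Y(z)\equiv\sqrt{\pi z/2}\,J_m(z)=\cos\vartheta+O(z^{-2}),\qquad
Y'(z)=-\sin\vartheta+O(z^{-2}),\\
\vartheta=z-\frac{m\pi}2-\frac\pi4+\frac{4m^2-1}{8z}.
\end{gather}
In the right half-plane, $-K_m'(z)/K_m(z)=1+1/(2z)+O(z^{-2})$. In
$W_m/K_m(\lambda a)$ the two terms proportional to $1/(2a)$ cancel, leaving
$\lambda Y+\mu Y'$ up to normalization. With $\vartheta=\vartheta(\mu a)$ we
obtain
\begin{equation}
\label{entry}
\sqrt{\frac{\pi\mu a}2}\,\frac{W_m(\mu,\lambda)}{(\mu^2+\lambda^2)K_m(\lambda a)}
=\frac12\sum_{\epsilon=\pm1}\frac{e^{i\epsilon\vartheta}}{\lambda-i\epsilon\mu}
+O(a^{-2}).
\end{equation}
This holds uniformly for complex $\mu$ with $|\mu-k_*|\le20/a$ and for $\lambda$
in small fixed discs about $\lambda_1$ and $\lambda_2$. By Cauchy's formula, the
remainder bound survives taking a divided difference in $\lambda$. The case
$\lambda_1=\lambda_2$ is therefore included.

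We substitute Eq.~(\ref{entry}) into Eq.~(\ref{det}) and use the identities
\begin{gather}
\frac1{\lambda_2-\lambda_1}\det\left[\frac1{\lambda_j-ip_l}\right]_{l,j=1,2}
=\frac{i(p_1-p_2)}{\prod_{l,j}(\lambda_j-ip_l)},\\
(\lambda_1-i\epsilon\mu)(\lambda_2-i\epsilon\mu)
=\sqrt{P(\mu^2)}\,e^{-i\epsilon\eta(\mu)} .
\end{gather}
Put $\Theta_l=\vartheta(\mu_la)+\eta(\mu_l)$. Summing over the four choices of
sign, we find that the normalized determinant equals
\begin{equation}
-\frac{(\mu_1+\mu_2)\sin(\Theta_1-\Theta_2)+d\sin(\Theta_1+\Theta_2)}
{2\sqrt{P(\mu_1^2)P(\mu_2^2)}}+O(a^{-2}).
\end{equation}
The remainder is analytic in $\mu_1$ and $\mu_2$, and it vanishes when
$\mu_1=\mu_2$. By Cauchy's estimate on discs of radius of order $1/a$, it is in
fact $O(d/a)$ for $0<\tilde ad\le3\pi/2$.

In the same range, Eq.~(\ref{kd}) gives
\begin{equation}
\Theta_1-\Theta_2=\tilde ad+O(d/a),\qquad
\Theta_1+\Theta_2=2k_*a+2\eta(k_*)-m\pi-\frac\pi2+O(1/a).
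\end{equation}
Equation (\ref{det}) thus becomes
\begin{equation}
\label{final}
\sin(\tilde ad)=(-1)^m\frac{c(a)}{2k_*}\,d+O(d/a).
\end{equation}
The difference of the two sides changes sign between $\tilde ad=\pi/2$ and
$\tilde ad=3\pi/2$, so a root exists. At any root,
$\sin(\tilde ad)/(\tilde ad)=O(1/a)$, which forces $\tilde ad=\pi+O(1/a)$.
Expanding the sine about $\pi$ in Eq.~(\ref{final}) yields Eq.~(\ref{dm}).

\end{document}
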